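\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\O{{\mathscr O}}
\def\K{{\mathscr K}}
\def\N{{\mathscr N}}
\def\V{{\mathscr V}}
\def\Mb{\overline{\mathcal M}}
\def\Op{\operatorname{Op}}
\def\Spec{\operatorname{Spec}}
\def\Aut{\operatorname{Aut}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{sit}[thm]{Situation}

\begin{document}
\title{The Discriminant of Frobenius-Unstable Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general curve of genus $2$ in odd characteristic $p$ has $16(p^3-p)/24$ Frobenius-unstable bundles of rank $2$ and trivial determinant. We describe these bundles on an arbitrary curve of genus $2$ by the Pfaffians of an explicit $p\times p$ matrix. The curves having fewer bundles are the zeros of one invariant of binary sextics. We prove that it is irreducible for $p=5$ and $p\geq 11$, and has exactly two factors for $p=7$. For every $g\geq 3$ and $p\geq 5$, we prove that the curves having fewer than the generic number of maximally Frobenius-unstable bundles form an irreducible divisor in the moduli space of curves.
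\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth proper curve of genus $g\geq2$ over an algebraically closed field $k$ of odd characteristic $p$. A semistable bundle of rank $2$ and trivial determinant on $C^{(p)}$ is {\bf Frobenius-unstable} if its pullback to $C$ is unstable. It is {\bf maximally} so if the pullback has a line sub-bundle of degree $g-1$; in genus $2$ this is automatic \cite{j-x}. The number of maximally Frobenius-unstable bundles is $2^{2g}e(C)$, where $e(C)$ is the number of dormant opers on $C$ \cite[\S4]{os2}. On a general curve $e(C)$ takes its largest value $N_g$, and $N_2=(p^3-p)/24$. This paper is about the remaining curves.

\begin{ques} Which curves have $e(C)<N_g$?
\end{ques}

In genus $2$ our answer is:

\begin{thm}\label{main2} Let $p$ be any odd prime, and let $C$ be any smooth curve of genus $2$, given by $y^2=f(x)=\sum_{i=0}^6f_ix^i$. Let $w_0,w_1,w_2$ be coordinates on $\A^3$. Put $w_3=-2f_5$ and $w_4=-3f_6$, and let all other $f_i$ and $w_i$ be zero.
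\begin{enumerate}
\item[(i)] The number of Frobenius-unstable bundles is $16\,e(C)$, where $e(C)$ is the number of common zeros in $\A^3$ of the Pfaffians of size $p-1$ of the alternating matrix
$$A_{ij}=(i-j)\bigl(ij\,f_{p+2-i-j}+w_{p-i-j}\bigr),\qquad 0\leq i,j\leq p-1.$$
\item[(ii)] There is an invariant $\Delta_p$ of binary sextics, of degree $(p-3)(p^3-p)/24$, such that $e(C)=(p^3-p)/24$ if and only if $\Delta_p(f)\neq0$.
\item[(iii)] The polynomial $\Delta_p$ is irreducible for $p=5$ and for all $p\geq11$. The polynomial $\Delta_7$ is the product of two irreducible invariants, of degrees $26$ and $30$.
\end{enumerate}
\end{thm}

In arbitrary genus we prove:

\begin{thm}\label{main} Let $p\geq5$ and $g\geq2$. The curves with $e(C)<N_g$ form a non-empty divisor in $\mathcal M_g$. This divisor is irreducible, except for $(g,p)=(2,7)$, when it has exactly two components. A general curve in any component has $e(C)=N_g-1$.
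\end{thm}

For $p=3$ one has $e(C)=N_g=1$ for every curve, so all odd characteristics are accounted for.

Our starting point is the main theorem of Osserman \cite{os1}. It gives equations for arbitrary curves of genus $2$ when $p\leq7$, and the count for general curves when $p>2$; the latter is originally due to Mochizuki \cite{mo}. Lange and Pauly \cite{l-p} showed that the same formula counts the bundles with multiplicity on every curve of genus $2$. The numbers $N_g$ were studied by Liu and Osserman \cite{l-o}, and a closed formula conjectured by Joshi \cite{jo} was proved by Wakabayashi \cite{wa1}. Curves with $e(C)=N_g$ are called dormant-ordinary in \cite[Def.~8.32]{wa3}, and the behavior of ordinariness under cyclic covers is studied in \cite{wa2}. For four-pointed lines, the genus formula of Aoyama, Morita and Wakabayashi \cite{a-m-w} counts the exceptional curves with multiplicity. We know of no earlier description of the components of the exceptional locus in $\mathcal M_g$.

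We rely throughout on Mochizuki's theorem that dormant opers form a smooth irreducible finite cover of the moduli stack of stable curves. Our task is to find the components of its ramification divisor. The main device is that a component can be followed along the boundary, and can pass from one boundary stratum to another at a point where two parts of the curve are simultaneously ramified. This suffices for $g\geq4$. For $g\leq3$ there is too little room in the boundary, and we also need intersection theory on the moduli of two-pointed curves of genus $1$.

Section \ref{s-back} recalls the facts on dormant opers, and Section \ref{s-pf} proves parts (i) and (ii) of Theorem \ref{main2}. Sections \ref{s-exact} and \ref{s-nodes} describe ramification in terms of quadratic differentials and study it at nodes. Section \ref{s-surf} treats two-pointed curves of genus $1$. We find the components in genus $2$ in Section \ref{s-two}, and in higher genus in Section \ref{s-high}. Section \ref{s-gen} counts the opers on a general exceptional curve and completes the proofs.

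\section{From Frobenius-instability to Dormant Opers}\label{s-back}

We write $p=2m+1$, and assume $p\geq5$ except in Section \ref{s-pf}. For a pointed stable curve $X$, the symbol $\omega$ denotes the dualizing sheaf twisted by the marked points.

An {\bf oper} $T$ on $X$ (a torally indigenous bundle, in the language of \cite{mo}) assigns a function $w$ to each local generator $\partial$ of $\omega^{-1}$, in such a way that the function assigned to $u\partial$ is
\begin{equation}\label{e-change} u^2w+(\partial u)^2-2u\,\partial^2u.\end{equation}
The opers form a torsor under $H^0(X,\omega^2)$. We call $T$ {\bf dormant} if $\partial^2-w/4$ has vanishing $p$-curvature. In families, this may be checked on any fiberwise dense open set.

The symmetric square of $\partial^2-w/4$ is
$$\Lambda=\partial^3-w\partial-\tfrac12(\partial w).$$
It defines a skew-adjoint operator $\omega^{-1}\to\omega^2$, independent of $\partial$ and linear over $\O_{X^{(p)}}$. An infinitesimal automorphism $\eta$ changes $T$ by $-2\Lambda\eta$. By Cartier descent \cite[Thm.~5.1]{ka}, $T$ is dormant if and only if, away from nodes and marked points, the cokernel of $\Lambda$ is locally free of rank $3$ over $\O_{X^{(p)}}$.

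Let $T$ be dormant, and let $z$ be a coordinate at a marked point or on a branch of a node. For $\partial=z\,d/dz$ we have $w=a^2+\sum_{i\geq1}u_iz^i$ with $a\in\{1,\dots,m\}$. We call $a$ the {\bf label}, and put $\mu_a=a^2-1$. Then
\begin{equation}\label{e-local}
\Lambda z^n=n(n^2-a^2)z^n-\sum_{i\geq1}(n+i/2)u_iz^{n+i}.
\end{equation}
When $a=1$, dormancy forces $u_1=0$. Thus points with label $1$ are simply points at which the oper is nonsingular.

Let $D_{g,n}(\mathbf a)$ be the stack of $n$-pointed stable curves with a dormant oper having labels $\mathbf a$ at the marked points. Let $\pi$ be its projection to $\Mb_{g,n}$, and write $D_g=D_{g,0}$.

\begin{thm}[Mochizuki]\label{t-mo}
\begin{enumerate}
\item[(i)] If non-empty, $D_{g,n}(\mathbf a)$ is smooth and irreducible. The map $\pi$ is finite flat, and is \'etale over totally degenerate curves.
\item[(ii)] The pullback of $\pi$ by a clutching map is the disjoint union, over all labellings of the new nodes, of the products of the stacks attached to the pieces.
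\item[(iii)] $D_{0,3}(a,b,c)$ is a point if $\pm c$ is congruent modulo $p$ to one of $|a-b|+1,|a-b|+3,\dots,a+b-1$. Otherwise it is empty.
\end{enumerate}
\end{thm}

See \cite[Thm.~II.2.8, \S I.4.4, Introduction, Thm.~1.3]{mo}, and also \cite{os2,l-o,wa3,wa4}. We call the triples in (iii) {\bf admissible}.

Every triple $(m,m,c)$ is admissible. Hence $D_{g,n}(\mathbf a)$ is non-empty whenever $g\geq1$, and $D_{0,4}(m,m,a,b)$ has degree $\min(a,b)$. A curve $D_{0,4}(\mathbf a)$ is ramified over $\P^1$ exactly when its degree is at least $2$, and in that case no label is $1$.

For $1\leq j\leq m$, let $c_j$ be the label congruent to $\pm(2j-1)$. The triple $(a,a,c_j)$ is admissible exactly when $j\leq a$. Therefore
$$L_j:=D_{1,1}(c_j)\quad\text{has degree}\quad n_j:=m+1-j.$$
On $y^2=4x^3-g_2x-g_3$, with $\partial=y\,d/dx$, the opers with label $c$ are $w=\mu_cx+u$ for constants $u$. So $u$ embeds $L_j$ in the total space of $\lambda^2$, where $\lambda$ is the Hodge bundle. The ramification divisor of $L_j$ consequently has class $2(n_j-1)\lambda$. The curve $L_1$ is the Igusa curve $(u/4)^m=H$, where $\partial^p=H\partial$. It is totally ramified over the supersingular curves and \'etale elsewhere.

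We write $R$ for the ramification divisor of $\pi$. It is defined by the Fitting ideal of $\Omega_\pi$, so under clutching it pulls back to the sum of the ramification divisors of the factors. By Theorem \ref{t-mo}, none of its components lies in the boundary. The {\bf local degree} of $\pi$ at a point is the length of the fiber there. Where it is $2$, the divisor $R$ is smooth.

\begin{lem}\label{l-move} Let $D'\times D''\to D_g$ be a clutching map with $\dim D'=1$. If a component $R_0$ of $R$ contains the image of $(x,y)$, and $y$ is unramified, then $R_0$ contains the image of $\{x\}\times D''$.
\end{lem}

\begin{proof} Near $(x,y)$, the pullback of $R_0$ is a non-zero divisor supported on $\{x\}\times D''$, which is irreducible.
\end{proof}

\section{Explicit Equations in Genus $2$}\label{s-pf}

A binary sextic $f$ without triple root defines a stable curve $y^2=f(x)$. These sextics form a $\mathrm{GL}_2$-torsor over the locus in $\Mb_2$ of curves without separating node.

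\begin{prop}\label{p-pf} Over the space of such sextics, the scheme of dormant opers is defined by the Pfaffians of size $p-1$ of $A$.
\end{prop}

\begin{proof} Assign $w=\sum w_ix^i$ to $\partial=y\,d/dx$. The generator $x^{-1}\partial$ at infinity is then assigned $w/x^2-3f/x^4+f'/x^3$, by \eqref{e-change}. This is regular by the choice of $w_3$ and $w_4$. As $w_0,w_1,w_2$ vary we obtain all opers. We have
$$y^{-1}\Lambda h=fh'''+\tfrac32f'h''+(\tfrac12f''-w)h'-\tfrac12w'h.$$
For $h=x^j$, the coefficient of $x^n$ on the right is
$$\tfrac12(j+n+1)\bigl(j(n+1)f_{n-j+3}-w_{n-j+1}\bigr).$$
For $n-j=1,2,3$ this is divisible by $j+1$, $(j+1)(j+2)$ and $(j+1)(j+2)(j+3)$ respectively. It therefore vanishes when $j<p\leq n$. For $n=p-1-i$ it equals $A_{ij}/2$.

Where $x$ is finite and $y\neq0$, the functions $1,x,\dots,x^{p-1}$ are a basis of $\O_X$ over $\O_{X^{(p)}}$. So a family of opers is dormant exactly when the cokernel of $A$ is locally free of rank $3$. The corank of $A$ is always at most $3$, the order of $\Lambda$. Locally $A$ is thus congruent to the sum of an invertible block and an alternating $3\times3$ block. The entries of the latter generate the Pfaffian ideal.
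\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, (i) and (ii)] Part (i) follows from the proposition. Let $B$ be the quotient of $Q=k[f_0,\dots,f_6,w_0,w_1,w_2]$ by the Pfaffians, with the standard grading. If $f=0$ and $w\neq0$, the operator above has order $1$, so $A$ has corank at most $1$. Hence $B$ is finite over $k[f_0,\dots,f_6]$, and the Pfaffian ideal has grade $3$. By the theorem of Buchsbaum and Eisenbud \cite{b-e}, $B$ has the resolution
$$0\to Q(-p)\to Q(-m-1)^p\to Q(-m)^p\to Q.$$
Thus $B$ is Cohen--Macaulay, and hence free over $k[f_0,\dots,f_6]$. The degrees of a basis have generating function
$$(1-pt^m+pt^{m+1}-t^p)/(1-t)^3.$$
This is a palindromic polynomial of degree $p-3$, with value $N_2=(p^3-p)/24$ at $t=1$.

Let $\Delta_p$ be the determinant of the trace form of $B$. It is non-zero by generic \'etaleness. Its degree is twice the sum of the degrees of a basis, which is $(p-3)N_2$. Outside codimension $2$ its divisor is the pullback of $\pi_*R$, so it is an invariant.
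\end{proof}

The irreducible factors of $\Delta_p$ correspond to the components of $\pi_*R$, with the same multiplicities, because $\mathrm{GL}_2$ is smooth and connected.

\section{Exact Quadratic Differentials}\label{s-exact}

Fix a dormant oper $T$ on $X$.

\begin{defn} A rational section $q$ of $\omega^2$ is {\bf exact} if $q=\Lambda\eta$ for a rational vector field $\eta$, called a {\bf primitive}. The {\bf order} of $q$ at a marked point or branch of a node is the order of $q/(dz/z)^2$.
\end{defn}

\begin{lem}\label{l-exact}
\begin{enumerate}
\item[(i)] The oper $T+\epsilon q$, with $\epsilon^2=0$, is dormant if and only if $q$ is exact.
\item[(ii)] If $q$ is exact and $\Lambda\xi=0$, then $\xi q$ is an exact $1$-form.
\item[(iii)] In a family of dormant opers over a discrete valuation ring, the reduction of an exact differential along a component of the special fiber is exact.
\item[(iv)] At a point with label $a$, the order of a non-zero exact differential is not congruent to $0$ or $\pm a$. There is a formal primitive of the same order.
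\end{enumerate}
Statements {\rm(i)} and {\rm(ii)} also hold over an Artinian base.
\end{lem}

\begin{proof} For (i), take as coordinate $z$ the ratio of two independent solutions, so that $\Lambda=\partial_z^3$. The solutions $1,z$ lift exactly when $q$ and $zq$ are in the image of $\partial_z^2$. This says that $q$ is in the image of $\partial_z^3$. Statement (ii) is skew-adjointness, and (iii) holds because the cokernel of $\Lambda$ is locally free.

The kernel of $\Lambda$ on $k((z))$ has dimension $3$ over $k((z^p))$. The orders of its elements therefore fill three classes modulo $p$, and these are $0,\pm a$ by \eqref{e-local}. Subtracting elements of the kernel, we can move the order of a primitive out of these classes. This gives (iv).
\end{proof}

In particular, the tangent space to the fiber of $\pi$ consists of the exact elements of $H^0(X,\omega^2)$. At a ramified point of $D_{0,4}(\mathbf a)$ it is spanned by a differential of order $1$ at each marked point. At a ramified point of $L_j$ it is spanned by $(dx/y)^2$, which has order $2$. Neither differential has any other zero.

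\begin{lem}\label{l-res} Let $q,q'$ be exact on a smooth pointed curve. For each point $P$ let $\eta_P$ be any formal primitive of $q$. Then $\sum_P\operatorname{Res}_P(\eta_Pq')=0$. Points where both $q$ and $q'$ are regular contribute $0$. A point with label $a$ where they have leading terms $\alpha z^n$ and $\alpha'z^{-n}$ contributes $\alpha\alpha'/(n(n^2-a^2))$.
\end{lem}

\begin{proof} By Lemma \ref{l-exact}(ii) the residues do not depend on the primitives, so we may use a global one. The local contributions follow from (iv) and \eqref{e-local}.
\end{proof}

The next lemma says that dormant opers form a Lagrangian; compare \cite{wa5}.

\begin{lem}\label{l-conormal} Let $X$ be smooth and let $q\in H^0(X,\omega^2)$ be exact. Then $q$, as a cotangent vector to $\mathcal M_{g,n}$, annihilates the image of $d\pi$. In particular, suppose a component $R_0$ of $R$ has a point of local degree less than $p$. Then at the generic point of $R_0$, every such $q$ is conormal to $\pi(R_0)$.
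\end{lem}

\begin{proof} Given a first-order deformation of $(X,T)$, trivialize the curve on a small affine open set and on the remaining formal discs. On each piece the oper changes by an exact differential. Altering the trivializations by primitives, we make the oper constant. The transition vector fields $\xi_P$ then satisfy $\Lambda\xi_P=0$, so $\sum\operatorname{Res}_P(\xi_Pq)=0$.

Under the last hypothesis $R_0\to\pi(R_0)$ is separable. So generically the image of $d\pi$ contains the tangent space of $\pi(R_0)$.
\end{proof}

\begin{lem}\label{l-coeff}
\begin{enumerate}
\item[(i)] Suppose $w=c^2+u_1z+u_2z^2+\cdots$, and $(z^{-2}+\nu+O(z))(dz/z)^2$ is exact. Then $c\neq2$. If $u_1=0$ then $u_2=2(c^2-4)\nu$. If $\nu=0$ then $4\mu_cu_2=3u_1^2$.
\item[(ii)] Suppose $ds^2$ is exact for the dormant oper on the $s$-line with labels $a,b,c$ at $1,-1,\infty$. Then
\begin{equation}\label{e-vert}
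\mu_c(2\mu_a+2\mu_b+\mu_c)=3(\mu_a-\mu_b)^2,\qquad\text{and}\quad 4\mu_a+\mu_c=0\ \text{ if }a=b.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof} For a primitive $\eta_2z^{-2}+\eta_1z^{-1}+\cdots$, equation \eqref{e-local} gives
$$2(c^2-4)\eta_2=1,\qquad \mu_c\eta_1+\tfrac32u_1\eta_2=0,\qquad u_2\eta_2+\tfrac12u_1\eta_1=\nu.$$
This proves (i). In (ii), the function assigned to $d/ds$ is
$$\frac{\mu_a}{(s-1)^2}+\frac{\mu_b}{(s+1)^2}+\frac{\mu_c-\mu_a-\mu_b}{s^2-1}.$$
For $z=1/s$ we get $u_1=2(\mu_a-\mu_b)$, $u_2=2\mu_a+2\mu_b+\mu_c$ and $\nu=0$.
\end{proof}

Call a curve in $D_{1,2}(a,b)$ {\bf vertical} if the $j$-invariant is constant on it.

\begin{cor}\label{c-vert} If a vertical component of $R\subset D_{1,2}(a,b)$ contains a curve with an elliptic tail, attached at a node with label $c$, then \eqref{e-vert} holds.
\end{cor}

\begin{proof} The local degree at that point is at most $m$. By Lemma \ref{l-conormal}, the square of the invariant differential is exact along the component. As the marked points collide, its rescaled limit on the rational component is $ds^2$.
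\end{proof}

\section{Ramification and Nodes}\label{s-nodes}

We first smooth a node by the usual plumbing construction. Let its label be $a$. Put $r=1$ if $a\neq1$, and $r=2$ if $a=1$. By \eqref{e-change} there are coordinates $z_1,z_2$ on the branches in which the oper is $w^{(i)}=a^2+O(z_i^{r+1})$. Over $k[t]/(t^{r+1})$, glue the neighborhood $z_1z_2=t$ to the constant deformation of the complement of the node. On this neighborhood put $w=w^{(1)}(z_1)+w^{(2)}(z_2)-a^2$. Where $z_1$ is invertible we have $z_2^{r+1}=0$, and vice versa. So $w$ agrees with the constant oper, and we obtain a dormant deformation.

The construction works in families. When $a\neq1$, the coordinates are unique up to scaling and terms of order at least $3$, and such terms do not affect the deformation. In this case we therefore have, along the boundary divisor, a canonical homomorphism $\sigma$ from the tensor product of the tangent lines of the two branches to the tangent bundle of $D_{g,n}(\mathbf a)$.

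\begin{prop}\label{p-smooth} Suppose the tangent space to the fiber of $\pi$ at $(X,T)$ is spanned by a differential $q$ of order $r$ on both branches. Then the deformation just constructed is not contained in $R$.
\end{prop}

\begin{proof} Otherwise $\Omega_\pi$ is free of rank $1$ over the deformation, and $q$ extends to an exact differential $\tilde q$. Away from the node the family is constant, so the coefficient $q'$ of $t^r$ in $\tilde q$ is exact for $T$. It is regular away from the node.

Let $\alpha_iz_i^r$ be the leading terms of $q$. Since $z_1z_2=t$, those of $q'$ are $\alpha_2z_1^{-r}$ and $\alpha_1z_2^{-r}$. Lemma \ref{l-res}, applied on the normalization, gives $2\alpha_1\alpha_2=0$, a contradiction.
\end{proof}

Put $S_a=D_{1,2}(a,a)$. It maps to $D_2$ by gluing the marked points. The surface $S_1$ is the pullback of $L_1$ to $\Mb_{1,2}$, so its ramification divisor is $m-1$ times the sum of the reduced supersingular fibers.

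\begin{cor}\label{c-igusa} At a general point of such a fiber, the divisor $R\subset D_2$ has an equation $\alpha u^{m-1}+\beta t^2$. Here $\alpha,\beta$ are units, $t$ defines $S_1$, and $u$ defines the fiber in $S_1$.
\end{cor}

\begin{proof} Choose coordinates compatible with the construction above, and let $J$ be an equation of $R$. Modulo $(u^{m-1},t)$, the square of the invariant differential is tangent to the fibers of $\pi$, hence exact. It has order $2$ on both branches, so its constant extension is regular modulo $t^2$. Thus $J\in(u^{m-1},t^2)$. Setting $t=0$ shows that $\alpha$ is a unit. The proposition shows that $\beta$ is a unit.
\end{proof}

We next consider separating nodes, in the manner of limit linear series \cite{e-h}.

\begin{sit}\label{sit-limit} We have a pointed stable curve over a complete discrete valuation ring with valuation $v$. The generic fiber is smooth. The special fiber has two components $X_1,X_2$, meeting in one node $z_1z_2=t$. We are given a non-zero section $q$ of $\omega^2$ on the generic fiber. We write $v_i$ for its valuation along $X_i$, $q_i$ for its rescaled reduction on $X_i$, and $o_i$ for the order of $q_i$ at the node.
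\end{sit}

Each $q_i$ is regular away from the node.

\begin{lem}\label{l-limit}
\begin{enumerate}
\item[(i)] We have $-o_2v(t)\leq v_2-v_1\leq o_1v(t)$. If either inequality is an equality, so is the other.
\item[(ii)] Suppose there are no marked points and $X_1$ has genus $1$. Then $q_2$ is in the span of $H^0(X_2,\omega^2)$ and $\alpha^2$, where $\alpha$ is a rational section of $\omega$ on $X_2$ having a pole at the node and nowhere else. In particular $o_2\neq-1$.
\end{enumerate}
\end{lem}

\begin{proof} Write $q=\sum_{i\in\Z}\alpha_iz_1^i(dz_1/z_1)^2$. The function $s\mapsto\min_i(v(\alpha_i)+is)$ is concave on $[0,v(t)]$. At the two ends it has values $v_1,v_2$ and slopes $o_1,-o_2$. This proves (i).

The reductions on $X_2$ of sections of $\omega$ form a space of dimension $g$. As $h^0(X_2,\omega)=g-1$, one of them, $\alpha$, has a pole. The reductions of sections of $\omega^2$ form a space of dimension $3g-3$. It contains $\alpha^2$. It also contains $H^0(X_2,\omega^2)$, since sections of $\omega^2$ on $X_2$ extend to the special fiber and then lift. This last space has dimension $3g-4$, which proves (ii).
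\end{proof}

\begin{prop}\label{p-cross} Consider a boundary divisor $D'\times D''$ of one of two kinds: two four-pointed lines in $D_{0,6}(\mathbf a)$, or two elliptic curves in $D_2$. Let $x_1\in D'$ and $x_2\in D''$ be ramified. Then every local branch of $R$ at $(x_1,x_2)$ contains the germs of both $\{x_1\}\times D''$ and $D'\times\{x_2\}$.
\end{prop}

\begin{proof} Put $r=1$ in the first case and $r=2$ in the second. Work on an \'etale chart. Let $W$ be the normalization of a component of $R$, and let $x\in W$ be the point given by the branch. Let $t$ define the boundary. Choose a non-zero exact section $q$ of $\omega^2$ over the function field of $W$. Choose sections $s_i$ of the curve through smooth unmarked points of the two components $X_i$, trivialize $\omega$ along them, and put $h=q(s_1)/q(s_2)$.

Let $v$ be a discrete valuation of the function field centered at $x$, and use the notation of Situation \ref{sit-limit}. Say $v_1\leq v_2$. Then $o_1\geq0$, so $q_1$ is the tangent vector to the fiber at $x_1$, and $o_1=r$. Hence $o_2\geq-r$. Pairing $q_2$ with the tangent vector at $x_2$ in Lemma \ref{l-res} shows that $o_2\neq-r$. Together with Lemma \ref{l-limit}(ii), this gives $o_2\geq0$. So $q_2$ is the tangent vector at $x_2$, and neither $q_i$ vanishes at $s_i$. The case $v_2\leq v_1$ is symmetric. We conclude that
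$$|v(h)|=|v_1-v_2|<r\,v(t).$$

Thus $t^rh$ and $t^r/h$ have positive value for every such $v$. Since $W$ is normal, both are regular and vanish at $x$ (apply Zariski's main theorem to their graphs). Their product is $t^{2r}$. So $t^rh$ vanishes on a curve through $x$ contained in $t=0$. This curve lies over $\{x_1\}\times D''$ or over $D'\times\{x_2\}$.

Suppose it lies over $\{x_1\}\times D''$, and let $v$ now be its valuation. The oper on $X_2$ is unramified, so $o_2<0$. Lemma \ref{l-limit} then gives $o_1=r$, $o_2=-r$ and $v_2-v_1=r\,v(t)$. We have $v(q(s_1))=v_1$ and $v(q(s_2))\geq v_2$. Hence $v(t^rh)\leq0$, a contradiction. So the branch contains $D'\times\{x_2\}$, and by symmetry it contains the other curve too.
\end{proof}

\section{Two-pointed Curves of Genus $1$}\label{s-surf}

\begin{sit} We fix $2\leq a\leq m$ and work on $S=S_a$. We write $\Op$ for the stack over $\Mb_{1,2}$ of all opers with $w=a^2$ at both marked points.
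\end{sit}

The boundary of $S$ consists of the curves $L_1,\dots,L_a$, where there is an elliptic tail, and the divisors $Y_1,\dots,Y_m$, where there is a non-separating node with the indicated label. Put $L=\sum L_j$. The cotangent lines at the two marked points are isomorphic, with class $\psi=\lambda+L$. Also $\sum Y_b=12\lambda$. By Theorem \ref{t-mo} and the standard degrees on $\Mb_{1,1}$,
\begin{equation}\label{e-L}
\lambda\cdot L_j=-L_j^2=n_j/24,\qquad Y_b\cdot L_j=\begin{cases}1/2&b\geq j,\\0&b<j.\end{cases}
\end{equation}

After contracting elliptic tails to cusps, the universal curve over $\Mb_{1,2}$ has the standard model
$$y^2=f(x)=x^4+f_2x^2+f_1x+f_0,$$
with the marked points at infinity. Curves with elliptic tails correspond to quartics with a triple root. The opers are $w=\mu_ax^2+w_1x+w_0$. The coefficients $w_1,w_0$ can be read off at a marked point, so they are regular on all of $\Op$. Give $f_2,f_1,f_0,w_1,w_0$ the weights $2,3,4,1,2$. We obtain a morphism from $\Op$ to the weighted projective stack $\P=\P(2,3,4,1,2)$. It pulls $\O(1)$ back to $\psi$, and is an open immersion away from curves with elliptic tails.

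\begin{lem}\label{l-eq} The surface $S\smallsetminus L$ is defined by two homogeneous polynomials $\Phi,\Phi'$ of weights $a$ and $p-a$. Let $Z\subset\P$ be defined by
$$\Phi=\partial\Phi/\partial w_1=\partial\Phi/\partial w_0=0.$$
Then $Z$ is empty if $a=2$, and is a complete intersection curve if $a>2$. The image of $L$ does not meet $Z$.
\end{lem}

\begin{proof} Apply Proposition \ref{p-pf} to $f$, regarded as a sextic with a double root at infinity. The entry $A_{ij}$ has weight $i+j-(p-2)$, and vanishes if this is negative. For $i+j=p-2$ it equals $2(j+1)((j+1)^2-a^2)$. So the principal submatrix omitting the indices $a-1$, $p-a-1$ and $p-1$ is invertible over the polynomial ring. Its Schur complement has entries $0,\Phi,\Phi'$ of the stated weights. By Section \ref{s-pf}, the cone $\Phi=\Phi'=0$ is finite over the space $\A^3$ of quartics. Being a complete intersection, it is also flat.

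We compute $\Phi$ for $f=(x^2-\epsilon)^2$. Put
$$\phi_0=w_1,\qquad \phi_i=w_1^2-4i^2\bigl(w_0+(\mu_a-i^2)\epsilon\bigr)\quad(i>0).$$
For $\epsilon=1$ the curve is totally degenerate. If its nodes have labels $b,b'$, then $w(1)=4b^2$ and $w(-1)=4b'^2$. Hence $\phi_0=2(b^2-b'^2)$, and $\phi_i=4((b+b')^2-i^2)((b-b')^2-i^2)$ for $i>0$. By Theorem \ref{t-mo}, the product $\phi_{a-1}\phi_{a-3}\cdots$, taken over non-negative indices, vanishes on this reduced fiber. By homogeneity and flatness it lies in the restriction of the ideal $(\Phi,\Phi')$. It has weight $a<p-a$, so it is the restriction of $\Phi$, up to a scalar.

This shows that $Z$ is empty for $a=2$. Let $a>2$. For $\epsilon=0$, the plane curve $\Phi=0$ is singular only at the origin, so the cone over $Z$ is finite over $\A^3$. For $\epsilon=1$, the curves $\phi_i=0$ are smooth and meet transversally, with no three through a point. So the cone is unramified over this point of $\A^3$.

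Suppose the cone had a component $\Sigma$ of dimension $3$. Then $\Sigma$ would be generically \'etale over $\A^3$, so all partial derivatives of $\Phi$ would vanish on it. The cone $\Phi=\Phi'=0$ would then have a singular locus of dimension at least $2$. But that cone is smooth except over the one-dimensional locus of quartics with a triple root. Thus $Z$ is a curve.

Finally, fix a curve with an elliptic tail, and let $c^2$ be the value of $w$ at the node. On this fiber of $\Op$, the coordinates $w_1,w_0$ are affine functions of $c^2$, and $w_1$ is not constant. Since $w_1^a$ occurs in $\Phi$, the restriction of $\Phi$ is a polynomial of degree exactly $a$ in $c^2$. It has the $a$ distinct roots $c_1^2,\dots,c_a^2$, which are therefore simple.
\end{proof}

\begin{prop}\label{p-ineq} Let $\Gamma$ be a component of $R\subset S$ which does not map into $Z$. Then
$$\sum_{j=1}^a(a-j)\,L_j\cdot\Gamma\ \geq\ (m+2-a)\,\lambda\cdot\Gamma.$$
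\end{prop}

\begin{proof} Away from $L$, the divisor $R$ is defined by $\partial(\Phi,\Phi')/\partial(w_1,w_0)$, of weight $p-3$. So its class is $(p-3)\psi-\sum r_jL_j$ for some $r_j$. Its restriction to $L_j$ has class $2(n_j-1)\lambda$, so \eqref{e-L} gives $r_j=2(n_j-1)$. That is,
\begin{equation}\label{e-R} R\equiv(p-3)\lambda+\sum_j(2j-2)L_j.\end{equation}

Let $\V$ be the logarithmic cotangent bundle of $\Mb_{1,2}$, which is also the relative tangent bundle of $\Op$. Its first Chern class is $3\lambda+L$. Let $\N$ be the normal bundle of $S$ in $\Op$. The determinant of $\V\to\N$ defines $R$, and $d\Phi$ is a map $\N\to\psi^{a}$.

Pull back to a smooth proper curve covering $\Gamma$. By hypothesis the composite $\V\to\psi^a$ is non-zero. Hence the kernel $\K$ of $\V\to\N$ is a line sub-bundle, and
$$\deg\V-\deg\K\leq a\deg\psi.$$

By Theorem \ref{t-mo}, $S$ is transversal to the boundary strata. So $\N$ is the quotient of the logarithmic tangent bundle of $\Op$ by that of $S$. The logarithmic tangent bundle of $\Op$ surjects onto $\V^\vee$, and thence onto $\K^{-1}$. By Lemma \ref{l-conormal}, this surjection factors through $\N$. The kernel of $\N\to\K^{-1}$ is a line bundle containing the image of $\V$, so it too maps non-trivially to $\psi^a$. Therefore
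$$\deg\V+\deg R+\deg\K\leq a\deg\psi.$$
Add the two inequalities and substitute \eqref{e-R}.
\end{proof}

We also need a relation among the boundary divisors. Put $\beta_b=b(p-b)$. This is strictly increasing for $1\leq b\leq m$.

\begin{lem}\label{l-rel} Put $\gamma_j=p^2-1-2\beta_a-4n_j^2$. Then, numerically,
$$\sum_{b=1}^m\beta_bY_b+\sum_{j=1}^a\gamma_jL_j\equiv2(p^2+1+\beta_a)\lambda.$$
\end{lem}

\begin{proof} Let $\Theta$ be the difference of the two sides. Both $\Theta$ and an ample class are rational combinations of boundary curves. By the Hodge index theorem it suffices to show that $\Theta$ has degree zero on every boundary curve. For $L_j$ this follows from \eqref{e-L} and the identity $12\sum_{b\geq j}\beta_b=n_j(3p^2+1-4n_j^2)$.

The curve $\tilde Y_b=D_{0,4}(a,a,b,b)$ maps with degree $2$ onto $Y_b$. It has degree $d=\min(a,b)$ over $\Mb_{0,4}$. On it $\lambda$ has degree $0$, and the normal bundle has degree $-2d$. Over one boundary point of $\Mb_{0,4}$ it meets each of $L_1,\dots,L_d$ once. Over each of the other two it acquires a second non-separating node, once for each label $b'$ with $(a,b,b')$ admissible. The sum of these $\beta_{b'}$ is $d\beta_{\max(a,b)}-(d^3-d)/3$. Hence
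$$\Theta\cdot\tilde Y_b=2d(\beta_a-\beta_d)-\tfrac23(d^3-d)+\sum_{j\leq d}\gamma_j=0.\qedhere$$
\end{proof}

\section{The Ramification Divisor in Genus $2$}\label{s-two}

In this section $R_0$ denotes an irreducible component of $R\subset D_2$.

\begin{prop}\label{p-meets} $R_0$ meets the image of $S_1$.
\end{prop}

\begin{proof} The coarse space of $\mathcal M_2$ is affine, so $R_0$ contains a complete curve in the boundary. Such a curve meets the image of some $S_a$. Take $a$ minimal such that $R_0$ meets the image of $S_a$, and suppose $a\geq2$. Let $\Gamma$ be the pullback of the divisor $R_0$ to $S_a$. By minimality, $\Gamma$ misses $Y_b$ for $b<a$. It also misses $L_j$ for $j<a$. Otherwise Lemma \ref{l-move} would let us change the label of the non-separating node from $a$ to $j$.

By Proposition \ref{p-ineq}, a component of $\Gamma$ not mapping into $Z$ is vertical. It then meets $L$, necessarily in $L_a$. So $L_a$ is ramified and $a<m$. But then $4\mu_a+\mu_{c_a}=4(a-1)(2a+1)\neq0$, contradicting Corollary \ref{c-vert}. Thus every component of $\Gamma$ maps into $Z$, and $\Gamma$ misses $L$.

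It follows that $\lambda\cdot\Gamma>0$. Lemma \ref{l-rel} and $\sum Y_b=12\lambda$ now give $12\beta_a\leq2(p^2+1+\beta_a)$. That is, $5a(p-a)\leq p^2+1$, which implies
\begin{equation}\label{e-small} 3a\leq p.\end{equation}

Every component of $\Gamma$ meets some $Y_b$. At such a point, the normalization of the curve is a four-pointed line with a ramified oper, so Proposition \ref{p-smooth} applies at both nodes. At the node with label $b$, it shows that $\Gamma$ is smooth at this point. Hence the Cartier divisor $\Gamma$ is reduced, and it is a closed substack of $Z$. At the node with label $a$, it shows that the composite
$$\psi^{-2}|_\Gamma\xrightarrow{\ \sigma\ }T_{D_2}|_\Gamma\longrightarrow\O(R_0)|_\Gamma$$
is non-zero, where the second map is the derivative of an equation of $R_0$. So $\O_\Gamma(\Gamma)\otimes\O(2)$ has a non-zero section.

We finish by comparing dualizing sheaves, as in liaison theory \cite{p-s}. The canonical bundle of $\P$ is $\O(-12)$. By Lemma \ref{l-eq} and adjunction,
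$$\omega_\Gamma=\O_\Gamma(\Gamma)\otimes\O(p-12),\qquad \omega_Z=\O_Z(3a-15).$$
Moreover $\omega_\Gamma=\mathcal Hom(\O_\Gamma,\omega_Z)\subset\omega_Z$. Our section thus gives a non-zero section of $\O_Z(3a-1-p)$. The graded ring defining $Z$ is Cohen--Macaulay of dimension $2$, so there are no sections of negative degree. Hence $3a\geq p+1$, contradicting \eqref{e-small}.
\end{proof}

\begin{lem}\label{l-L2} For $p\geq7$, exactly one component of $R\subset D_2$ meets $L_2\times L_2$. At a pair of ramified points of $L_2$, the divisor $R$ has a single branch.
\end{lem}

\begin{proof} By Lemma \ref{l-move} and Proposition \ref{p-cross}, such a component contains $L_2\times\{x\}$ for every ramified $x$. Likewise, every branch at $(x',x)$ contains the germ of $L_2\times\{x\}$. It suffices to show that $x$ has local degree $2$, for then $R$ is smooth at a general point of this curve.

The opers with label $c_2=3$ are the Lam\'e opers $w=8x+u$. They have Hermite's solution $\Lambda(x-u/4)=0$. Suppose the local degree at $u=u_0$ is at least $3$. Then $(dx/y)^2$ is tangent to the fiber at the point $u=u_0+s$ over $k[s]/(s^2)$. By Lemma \ref{l-exact}, the form $(x-(u_0+s)/4)\,dx/y$ is exact. So $dx/y$ and $x\,dx/y$ are both killed by the Cartier operator. This is impossible: they represent a basis of $H^1_{\mathrm{dR}}$, which the Cartier operator maps onto $H^0(\Omega^1)$.
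\end{proof}

\begin{thm}\label{t-two} If $p=5$ or $p\geq11$, then $R\subset D_2$ is irreducible.
\end{thm}

\begin{proof} By Proposition \ref{p-meets}, the pullback of $R_0$ to $S_1$ is a non-zero sum of supersingular fibers. For $p=5$ there is only one such fiber, and $R$ is smooth at its general point. So assume $p\geq11$.

By Corollary \ref{c-igusa}, each fiber occurs with multiplicity $0$, $(m-1)/2$ or $m-1$. The fiber over $E$ has intersection number $1/|\Aut E|\in\frac1{12}\Z$ with $L_1$. Therefore
\begin{equation}\label{e-div} 0<R_0\cdot L_1\in\tfrac{m-1}{24}\Z.\end{equation}
This is the degree of $R_0$ on a fiber of $L_1\times L_1\to L_1$, so we may also compute it on $S_2$.

Let $\Gamma$ be the pullback of $R_0$ to $S_2$. For $a=2$, Lemma \ref{l-rel} can be rewritten as
$$(2p-2)L_2\equiv\sum_b(\beta_m-\beta_b)Y_b+(2p-6)(L_1-m\lambda).$$
Since $Z$ is empty, Proposition \ref{p-ineq} gives $(L_1-m\lambda)\cdot\Gamma\geq0$. Suppose $\Gamma$ misses $L_2$. Then $L_1\cdot\Gamma=m\lambda\cdot\Gamma$, and $\Gamma$ misses $Y_b$ for $b<m$. Using \eqref{e-R},
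$$24\lambda\cdot\Gamma=\tilde Y_m\cdot\Gamma\leq\tilde Y_m\cdot R=2.$$
The number $\tilde Y_m\cdot\Gamma$ is an integer, so $L_1\cdot\Gamma$ is $m/24$ or $m/12$. By \eqref{e-div}, $m-1$ divides $2m$, which is false for $m\geq5$. So every component meets $L_2\times L_2$, and Lemma \ref{l-L2} applies.
\end{proof}

The divisibility condition leaves room for $m=3$, and this exception does occur.

\begin{prop}\label{p-seven} For $p=7$, the divisor $R\subset D_2$ has exactly two components. Their contributions to $\Delta_7$ have degrees $26$ and $30$.
\end{prop}

\begin{proof} Mark a Weierstrass point, and write $f=x^5+f_3x^3+f_2x^2+f_1x+f_0$. Give $f_i$ weight $5-i$, so that an invariant of degree $n$ has weight $2n$. Put $w_2=4c$, $w_1=4d$ and
$$e=f_2-cd,\qquad \ell=2f_3+4d+3c^2,\qquad P=e^2+cde+2c^3e+d^3+4c^2d^2.$$
The Pfaffians omitting the indices $6$, $5$ and $2$ give
\begin{gather*}
w_0=4f_2+4cd+6c^3,\qquad f_1=-f_3d+3d^2+5f_2c+3c^4,\\
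\ell\,(f_0-2de-cd^2)=cP.
\end{gather*}
These agree with the first three equations for $p=7$ in \cite[\S6]{os1}. They define an integral variety of dimension $4$, which is therefore the Pfaffian scheme over our space of quintics.

Where $\ell\neq0$, we may use $f_3,f_2,c,d$ as coordinates. The Jacobian of $\pi$ is then
$$J=(f_3+d)\,\partial f_0/\partial c+5(f_2+c^3)\,\partial f_0/\partial d.$$
Expanding gives $\ell^2J=G_1G_2$, where
$$G_1=ce+3c^4-d\ell,\qquad G_2=P+(ce+2d^2+6c^4)\ell+4d\ell^2.$$
Both are irreducible in $k[c,d,e,\ell]$. Indeed, $G_1$ is linear in $e$ with coprime coefficients, and $G_2$ is monic in $e$ and irreducible modulo $c$.

The divisor of $\ell$ is the sum of $\Pi_1=\{\ell=c=0\}$ and $\Pi_2=\{\ell=P=0\}$. The first maps isomorphically onto $f_1=3f_3^2$, of weight $4$. Since $\pi$ has degree $14$, the pushforward of the second has weight $28-4=24$. Each $G_i$ vanishes simply on $\Pi_i$ and does not vanish on the other one. So the two components of the ramification divisor defined by $G_1,G_2$ push forward to weights $56-4=52$ and $84-24=60$. The sum is the weight $112$ of $\Delta_7$, so there are no others.

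Thus the preimage of $R$ in the Weierstrass cover has exactly two components. It remains to see that they lie over different components of $R$. The equation of $L_2$ has weight $4$, so it is $u^2=\gamma g_2$ for a constant $\gamma$. Its ramification point $x$ is $u=g_2=0$. The automorphisms of the point $(x,x)\in D_2$ permute the six Weierstrass points transitively. So the Weierstrass cover, which is \'etale there, has a single point over $(x,x)$. By Lemma \ref{l-L2}, $R$ has one branch at $(x,x)$. The component through this point therefore has irreducible preimage.
\end{proof}

\section{The Ramification Divisor in Higher Genus}\label{s-high}

Now let $g\geq3$, and let $R_0$ be a component of $R\subset D_g$. We use three types of curves in one-dimensional boundary strata. In each, all components of the normalization are three-pointed lines, except for the following one.
\begin{enumerate}
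\item[I.] A smooth elliptic tail.
\item[II.] A four-pointed line with two points glued together, and the other two attached to a connected curve of genus $g-2$.
\item[III.] A four-pointed line with one point attached to a tail of genus $1$, and the other three attached to a connected curve of genus $g-3$.
\end{enumerate}
We write I$(c)$ and II$(a,b)$ to record the labels at the attaching points.

\begin{lem}\label{l-types} $R_0$ has a point of type {\rm II} or {\rm III}. If it has a point of type {\rm I}$(c)$, then it has one of type {\rm II}$(a,a)$ whenever $(a,a,c)$ is admissible and $4\mu_a+\mu_c\neq0$. There is always such an $a$.
\end{lem}

\begin{proof} Given a point of type I$(c)$, use Lemma \ref{l-move} to attach the tail to a line with labels $(c,a,a)$, joined at two nodes to a connected totally degenerate curve. The pullback of $R_0$ to the corresponding copy of $S_a$ contains a curve through this point. By Corollary \ref{c-vert} it is not vertical. It therefore meets the fiber over $j=\infty$, in a point of type II$(a,a)$. Since the tail is ramified, $c=c_j$ with $j<m$. So one of $a=m-1$ and $a=m$ satisfies the conditions.

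The rational Picard group of $\Mb_g$ is generated by $\lambda$ and the boundary classes $\delta_i$, also in characteristic $p$ \cite{mw}. Write the class of $\pi(R_0)$ as $\alpha\lambda-\sum b_i\delta_i$. This divisor contains no stratum, so it has non-negative degree on the one-dimensional strata. By \cite[Thm.~2.1]{g-k-m}, this gives $0\leq b_i\leq2b_0$, and the degrees on our three types are positive multiples of
$$\alpha-12b_0+b_1,\qquad 2b_0-b_1,\qquad b_1.$$
If all three vanished, the class would be zero, which is impossible. So $R_0$ has a point of one of the three types, and type I leads to type II.
\end{proof}

We will use Proposition \ref{p-cross} in the following way. Suppose $R_0$ has a point of type II or III. By Lemma \ref{l-move} we may vary the rest of the curve. Suppose we can arrange that it contains a second four-pointed line, adjacent to the first and carrying a ramified oper, with all other components three-pointed. Pull $R_0$ back to the stack $D_{0,6}$ which smooths one node between the two lines. The proposition shows that we may now degenerate the first line, keeping the second line and its oper fixed, without leaving $R_0$. We say that we {\bf pass to} the second line.

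\begin{lem}\label{l-three} If $g=3$, then $R_0$ has a point of type {\rm II}.
\end{lem}

\begin{proof} Suppose not. For an admissible triple $(c,d,e)$ and a label $b$, map $D_{0,5}(b,b,c,d,e)$ to $D_3$ by gluing the first two points and attaching the last three to a three-pointed line. Suppose $R_0$ meets the image. Let $C\subset\Mb_{0,5}$ be the image of a component of its pullback. Then $C$ misses $\delta_{34},\delta_{35},\delta_{45}$, which are strata of type II. The standard relations $\delta_{ij}+\delta_{kl}\sim\delta_{ik}+\delta_{jl}$ give
\begin{equation}\label{e-keel}
C\cdot\delta_{1i}=\alpha,\quad C\cdot\delta_{2i}=\alpha'\quad(i=3,4,5),\qquad C\cdot\delta_{12}=\alpha+\alpha'>0
\end{equation}
for some $\alpha,\alpha'$. The pullback is symmetric in the first two points, so it has points over all seven of these divisors.

A point over $\delta_{12}$ is of type III. So none of $c,d,e$ is $1$, and by varying the tail we may replace $b$ by $m$. Call the triple $(c,d,e)$ {\bf active} in this situation. Active triples exist by Lemma \ref{l-types}.

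Take $b=m$. A point over $\delta_{15}$ is a ramified line with labels $(m,c,d,x)$, for some $x$, attached at four points to a curve of genus $0$. We may degenerate the latter as we please. Hence, if we split $(m,c,d,x)$ into two pairs, and $e'$ completes both pairs to admissible triples, then both triples are active.

In particular some $(m,c,e')$ is active. Applying the rule to it, we get a quadruple $(m,m,c,x')$. Splitting this as $(m,c),(m,x')$ shows that $(m,m,c)$ and $(m,m,x')$ are active. Splitting it as $(m,m),(c,x')$ shows that $(m,m,|c-x'|+1)$ is active. One of $c$, $x'$, $|c-x'|+1$ is at most $(m+1)/2$. So there is an active triple $(m,m,a)$ with $2\leq a\leq(m+1)/2$.

Now pull opers back to the double cover branched at the four points with label $m$. Since $2m\equiv-1$, they become nonsingular over those points. Over smooth curves, this identifies $D_{0,5}(m,m,m,m,a)$ with the pullback of $S_a$. Under the corresponding map of coarse spaces $\overline M_{0,5}\to\overline M_{1,2}$, the class $12\lambda$ pulls back to $2\sum_{i<j\leq4}\delta_{ij}$, and the class of elliptic tails pulls back to $\frac12\sum_i\delta_{i5}$. By \eqref{e-keel}, we obtain a component $\Gamma$ of $R\subset S_a$ with $L\cdot\Gamma=\lambda\cdot\Gamma>0$. It meets $L$, so it does not map into $Z$. Proposition \ref{p-ineq} gives $a-1\geq m+2-a$, contradicting the bound on $a$.
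\end{proof}

\begin{thm}\label{t-high} For $g\geq3$, the divisor $R\subset D_g$ is irreducible.
\end{thm}

\begin{proof} Fix a ramification point $x_*$ of the double cover $D_{0,4}(m,m,2,2)$, and glue its first two points. We show that $R_0$ has a point of type II$(2,2)$ with this four-pointed line. It then contains $\{x_*\}\times D_{g-2,2}(2,2)$. Since $R$ is smooth at a general point of this locus, the theorem follows.

Suppose $g\geq4$, and start from a point of type II or III. Let $a$ be the label at a node joining the line to the connected curve of genus $g-2$ or $g-3$. Degenerate that curve so that this node lies on a line with labels $(m,m,a,b)$. Here the first two points are glued, and the fourth is attached to a connected remainder. If the remainder has positive genus, any $b$ is possible. Otherwise it is a three-pointed line whose other two labels are at least $2$, and some $b\neq1$ is possible. For $b\neq1$ the curve $D_{0,4}(m,m,a,b)$ is ramified, and we may pass to any of its ramification points. This gives a point of type II$(a,b)$. From a point of type II the remainder has genus $g-3>0$. So two more steps lead to II$(b,2)$ and then to $x_*$.

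Now let $g=3$. By Lemma \ref{l-three} we have a point of type II$(a,b)$, with $2\leq a\leq b$ say. The other half of the curve varies in $D_{1,2}(a,b)$. Let $\Gamma$ be a non-vertical component of the ramification curve of this surface. It has a point over $j=\infty$, to which we may pass. The ramification curve is smooth there, by Proposition \ref{p-smooth}. As in Lemma \ref{l-move}, $R_0$ then contains the product of $\Gamma$ with a totally degenerate point. By Corollary \ref{c-vert}, we conclude that $R_0$ has a point of type I$(c)$ whenever
$$(a,b,c)\text{ is admissible},\qquad c\neq2,\qquad\text{and \eqref{e-vert} fails}.$$
The condition $c\neq2$ ensures that $D_{1,1}(c)$ is ramified.

Such a $c$ exists. If $a=b$, take $c=1$. If $3\leq a<b$, there are at least three admissible $c$. The first equation in \eqref{e-vert} is quadratic in $\mu_c$. If $c=2$ is admissible, then $b=a+1$ and $\mu_2$ is one of its roots. So at most two values of $c$ are excluded. If $a=2<b$, the admissible labels are represented by $c=b\pm1$, and the two sides of the equation differ by $8(1\pm c)(c^2-4)$. Neither label is $1$, and at most one is $2$.

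Lemma \ref{l-types} now gives a point of type II$(a',a')$. The preceding argument then gives one of type I$(1)$, and Lemma \ref{l-types} gives one of type II$(2,2)$. From there we pass to $x_*$.
\end{proof}

\section{The General Exceptional Curve}\label{s-gen}

\begin{prop}\label{p-simple} For $g\geq2$, there is a component $R_*$ of $R\subset D_g$ such that a general curve in $\pi(R_*)$ has exactly $N_g-1$ dormant opers. For $g=2$ it meets $L_{m-1}\times L_{m-1}$.
\end{prop}

\begin{proof} Put $c=c_{m-1}$, and let $(X_1,T_1)$ be a ramification point of the double cover $L_{m-1}$. Let $(E,O)$ be a general elliptic curve, and form $X_2$ by gluing $g-2$ general pairs of points of $E$. All dormant opers on $(X_2,O)$ are unramified. Let $T_2$ be one with label $c$ at $O$ and label $1$ at the nodes. The oper $(T_1,T_2)$ on $X_1\cup X_2$ has local degree $2$. Let $R_*$ be the component of $R$ through it.

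Join the generic point $T$ of $R_*$ to this point by a discrete valuation ring. Let $T'$ be any ramified oper on the same generic curve. After extending the ring, it has a specialization $(T_1',T_2')$. It suffices to show that this is $(T_1,T_2)$, since a point of local degree $2$ cannot be the limit of two ramified points.

All local degrees over $X_1\cup X_2$ are at most $m$. By Lemma \ref{l-conormal}, the conormal $q$ of $\pi(R_*)$ is exact for both $T$ and $T'$. Its reduction $q_2$ is then exact for $T_2$ and $T_2'$. As $T_2$ is unramified, $o_2<0$. Lemma \ref{l-limit} gives $o_1=2$ and $o_2=-2$. The form $\alpha$ in that lemma has no residue at $O$. Also $q_2$ has order at least $2$ at the glued points, by Lemma \ref{l-exact}(iv) for $T_2$. Hence, up to a scalar,
$$q_2=(x^2+\nu x+\nu')(dx/y)^2$$
in Weierstrass coordinates on $E$. Let $V$ be the span of $1,x,x^2$ times $(dx/y)^2$.

We claim that $T_2'$ has label $1$ at every node. Let $a$ be its label at one of them. The existence of a non-zero exact element of $V$ is a closed condition. Since $X_2$ is general, it holds at all points over smooth curves of the irreducible stack $D_{1,2g-3}$ with the labels of $T_2'$. Choose a general dormant oper on $E$ with these labels, omitting the pair $a,a$. It is unramified, so its exact elements of $V$ form a space of dimension at most $1$. At a general point of $E$, attach a line with labels $(1,a,a)$. Specializing to this boundary point, we get an exact element of $V$ which does not vanish at the attaching point. The rescaled limit on the line is thus $ds^2$. By \eqref{e-vert}, $\mu_a=0$, proving the claim.

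So $T_2$ and $T_2'$ are given by $w=\mu_cx+u$ and $w=\mu_{c'}x+u'$, for some label $c'$. Lemma \ref{l-coeff}(i), with $z=x^{-1/2}$, gives
$$u/(c^2-4)=2\nu=u'/(c'^2-4).$$
These functions embed the irreducible curves $D_{1,1}(c)$ and $D_{1,1}(c')$ in the total space of $\lambda^2$. Since $E$ is general, the images coincide. Comparing degrees gives $c'=c$, and then $T_2'=T_2$. Finally, $T_1$ is the only dormant oper on $X_1$ with label $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{main2}(iii)] Since $\pi$ is finite flat, the curves with $e(C)<N_g$ are exactly those in $\pi(R)$. If $(g,p)\neq(2,7)$, then $R$ is irreducible by Theorems \ref{t-two} and \ref{t-high}. Proposition \ref{p-simple} gives the count on a general curve of $\pi(R)$, and shows that $\pi_*R$ is reduced. For $g=2$ it follows that $\Delta_p$ is irreducible.

Let $(g,p)=(2,7)$. By Proposition \ref{p-seven} there is one component $R_0$ besides $R_*$. By Proposition \ref{p-simple}, $\pi_*R_*$ is reduced and $\pi(R_0)\neq\pi(R_*)$. There is one supersingular elliptic curve $E$ in characteristic $7$. By Proposition \ref{p-meets} and Corollary \ref{c-igusa}, $R$ is reduced, and each of its two components contains the fiber of $S_1$ over $E$ with multiplicity $1$. This fiber maps isomorphically to the fiber of $\Mb_{1,2}$ over $E$.

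The pullbacks of $R_0$ to $S_2$ and $S_3$ have no vertical component. Indeed, such a component would meet $L$. But $R_0$ misses $L_2$ by Lemma \ref{l-L2}, the curve $L_3$ is unramified, and $L_1$ is excluded by Corollary \ref{c-vert}. So the fiber over $E$ has multiplicity $1$ in the pullback of $\pi_*R_0$ to $\Mb_{1,2}$, and $\pi_*R_0$ is reduced. A general curve in $\pi(R_0)$ is therefore a simple zero of the discriminant, and has $N_2-1$ dormant opers. It also follows that the factors of degrees $26$ and $30$ in Proposition \ref{p-seven} are irreducible.
\end{proof}

\end{document}
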